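\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip,amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title{\bf A Short Proof of the Edge Bound for Non-Homotopic Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an $n$-vertex multigraph is drawn in the plane so that no two edges are homotopic, and each edge crosses itself and each other edge at most $k$ times. Gir\~ao, Illingworth, Scott and Wood showed that there are at most $6^{13n(k+1)}$ edges. We give a short elementary proof, with $4$ in place of $6$ and with no assumption on self-crossings. The edges are the leaves of a binary tree, and a single extremal choice bounds the number of times that this tree branches along any path from the root.

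Counting in the same tree also recovers the planar case of a sharper bound of Hubard and Parlier, without circle packings or hyperbolic geometry.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many edges can be drawn between $n$ points in the plane if loops and parallel edges are allowed? Two restrictions are needed to make the answer finite. A drawing of a multigraph is \defn{non-homotopic} if no edge can be deformed into a parallel edge while avoiding the vertices. It is \defn{$k$-crossing} if any two edges have at most $k$ crossings and any one edge has at most $k$ self-crossings.

Juvan, Malni\v{c} and Mohar~\cite{JMM96} showed that these two restrictions suffice. For loops at a single vertex, Pach, Tardos and T\'oth~\cite{PTT22} gave another upper bound, as well as examples with $2^{\Omega(\sqrt{nk})}$ loops for $k \geq n \geq 3$. Bla\v{z}ej, Opler, \v{S}ileikis and Valtr~\cite{BOSV21} matched the order of this exponent for loops around two points. Przytycki~\cite{Przytycki15} proved the bound $O_k(n^{k+1})$ when no edge crosses itself.

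The main theorem of Gir\~ao, Illingworth, Scott and Wood~\cite[Thm.~1.1]{GISW} is the general upper bound $6^{13n(k+1)}$. Our purpose is to give a simpler proof of it, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For all integers $n, k \geq 1$, if an $n$-vertex multigraph $G$ has a non-homotopic drawing in which any two distinct edges cross at most $k$ times, then
\[
    \abs{E(G)} \leq 4^{13n(k+1)}.
\]
\end{theorem}

We know of two earlier proofs of the bound $6^{13n(k+1)}$. The one in~\cite{GISW} assembles a plane graph, called a frame, from pieces of edges, so that every other edge crosses it $O(nk)$ times. It then refines the frame until an edge has boundedly many ways to continue after each crossing, shows that the refinement stops in time, and treats the outer face separately using winding numbers. The second proof is due to Hubard and Parlier~\cite[Cor.~1.4]{HP25}. It works on all orientable surfaces, and in the plane gives the stronger bound $O\bigl(n \exp(24\sqrt{n(k+1)})\bigr)$. They convert edges to closed curves, build a hyperbolic metric with the circle packing theorem, and apply Buser's estimate for the number of short closed geodesics.

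The proof below needs none of these steps. Its frame is an arbitrary triangulation, and its only tools are basic plane topology and the lifting of curves. A brief further calculation, not needed for Theorem~\ref{thm:main}, recovers the planar bound of Hubard and Parlier with a smaller constant.

\begin{theorem}\label{thm:sharp}
For all integers $n, k \geq 1$, a non-homotopic $k$-crossing drawing on $n$ vertices has at most $9n \exp\bigl(9\sqrt{n(k+1)}\bigr)$ edges.
\end{theorem}

Section~\ref{sec:notation} fixes our conventions. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp} respectively, and Section~\ref{sec:open} poses a question.

Here is the idea. An edge pulled taut in a triangulation makes a sequence of left and right turns. This sequence may be arbitrarily long. However, to tell the edges apart we only need the turns made at \emph{forks}, where two edges that have travelled together from the start part company. Suppose that an edge $e$ enters some triangle through the same side $t$ times, each time at a fork, and each time turns left. The edge that peels off to the right from the leftmost of these $t$ strands must cross the other $t-1$. So $t \leq k+1$. Thus each edge meets $O(nk)$ forks, and there are $2^{O(nk)}$ edges.

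Several ingredients are borrowed. Counting edges by their signatures is the strategy of~\cite{GISW,PTT22}. Describing a homotopy class by a path in the universal cover of a triangulated polygon with holes is standard (see Hershberger and Snoeyink~\cite{HS94}), as is finding crossings from lifts with alternating ends (see Cohen and Lustig~\cite{CL87}). Forks are a discrete relative of the `nibs' of Przytycki~\cite{Przytycki15}, who also forces crossings by superimposing lifts of diverging pairs of arcs. The steps that we have not seen elsewhere are the bound on the number of forks along one edge (Lemma~\ref{lem:forks}) and the count in Section~\ref{sec:sharp}.

\subsection{Notation}\label{sec:notation}

In a \defn{drawing} of a finite multigraph $G$, the vertices are distinct points of $\mathbb{R}^2$, and each edge $e$ is a curve $e \colon [0,1] \to \mathbb{R}^2$ between its end-vertices whose interior avoids all vertices. A \defn{crossing} is a set of two distinct elements $(e,s), (f,t)$ of $E(G) \times (0,1)$ with $e(s) = f(t)$. As in~\cite{GISW}, a drawing has finitely many crossings. Placing a vertex at each crossing point therefore gives a finite plane multigraph. By a standard consequence of the Jordan--Schoenflies theorem (see~\cite[Ch.~2]{MT01}), some homeomorphism of the plane makes this multigraph polygonal. So we assume that all edges are polygonal.

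Parallel edges are \defn{homotopic} if one can be deformed into the other, with its ends fixed, through curves whose interiors avoid all vertices. The formal definition in~\cite{GISW} also lets these curves pass over their own end-vertices. A drawing that is non-homotopic in that sense is non-homotopic in ours, so our results hold under either definition.

We use the basic properties of the universal cover~\cite[Sec.~1.3]{Hatcher02}. It is simply connected, a curve has exactly one lift passing at a given time through a given point above it, and any two lifts of a curve differ by a deck transformation.

\section{Non-Homotopic Drawings}\label{sec:main}

To prove Theorem~\ref{thm:main} it is enough to count the edges at one vertex.

\begin{lemma}\label{lem:x}
Consider a non-homotopic drawing of an $n$-vertex multigraph $G$ in which any two distinct edges cross at most $k$ times. If some vertex $x$ is incident to every edge, then
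\[
    \abs{E(G)} \leq 9 \cdot 4^{12n(k+1)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each vertex $x$, apply Lemma~\ref{lem:x} to the spanning subgraph formed by the edges at $x$. Sum over $x$, and use $9n \leq 9n^2 \leq 4^{2n} \leq 4^{n(k+1)}$.
\end{proof}

Summing instead over the at most $n^2$ classes of parallel edges shows that, as in~\cite{GISW}, only the crossings between parallel edges need to be bounded.

From now on let $G$ and $x$ be as in Lemma~\ref{lem:x}, and direct every edge so that it starts at $x$.

\paragraph{The frame.}
Surround each vertex $v$ by an open triangle, its \defn{hole}. Take the holes so small that their closures are disjoint, and the closed hole at $v$ meets the drawing only in straight end-segments of edges at $v$. Let $S$ be a large closed triangle around the drawing and the holes, with the holes removed. Choose the $3n+3$ corners of $S$ in general position and off the edges. Trim each edge to its part in $S$, so that it starts and ends on the boundary of $S$.

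Triangulate $S$ arbitrarily by straight \defn{diagonals} between its corners, and call the resulting triangles \defn{faces}. Each side of a face is either a diagonal or one of the $3n+3$ \defn{boundary sides}. A plane triangulation on $3n+3$ points has $9n+3$ edges, so there are $6n$ diagonals.

The universal cover $\tilde S$ of $S$ is tiled by lifts of faces, which we call \defn{cells}. A lifted diagonal has both ends on the boundary of the simply connected surface $\tilde S$, and so cuts it in two. Hence the dual graph of the tiling is a tree. The cells of a finite subtree form a \defn{polygon}: a closed disc with all the corners of these cells on its boundary. By compactness, any finitely many curves in $\tilde S$ lie in a polygon.

\paragraph{Signatures.}
Let a lift $\tilde e$ of an edge $e$ start on the boundary side $p$ of $\tilde S$ and end on the boundary side $q$. The \defn{route} of $\tilde e$ lists $p$, then the diagonals crossed by the path in the dual tree from the cell at $p$ to the cell at $q$, and then $q$. The \defn{signature} of $e$ is the projection $s_0, s_1, \dotsc, s_\ell$ of this route to $S$. It does not depend on the lift.

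Here $\ell \geq 1$, and $s_0$ and $s_\ell$ are boundary sides. For $1 \leq i < \ell$, the route enters a face through the diagonal $s_i$, and $s_{i+1}$ is one of the other two sides of that face. Accordingly we say that it turns \defn{left} or \defn{right}. Working cell by cell from $p$, the terms $s_0, \dotsc, s_i$ determine the first $i+1$ terms of the route.

Distinct edges have distinct signatures. Indeed, if $e$ and $f$ have the same signature, then lifts $\tilde e$ and $\tilde f$ that start on the same side $p$ also end on the same side $q$. Since $\tilde S$ is simply connected, $\tilde e$ can be deformed into $\tilde f$ with its ends sliding along $p$ and $q$. Project this deformation to $S$, and join the moving ends to the end-vertices by straight segments in the holes. This shows that $e$ and $f$ are homotopic, so $e = f$.

A \defn{fork} is a sequence $s_0, \dotsc, s_i$ with $i \geq 1$ that is a prefix of two signatures, one continuing with a left turn and the other with a right turn.

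\begin{lemma}\label{lem:forks}
At most $24n(k+1)$ prefixes of any one signature are forks.
\end{lemma}

\begin{proof}
Let $e$ have signature $s_0, \dotsc, s_\ell$. There are $6n \cdot 4 = 24n$ pairs $(a,b)$ in which $a$ is a diagonal and $b$ is another side of a face at $a$. Fix such a pair, and let $I$ be the set of indices $i$ for which $s_0, \dotsc, s_i$ is a fork and $(s_i, s_{i+1}) = (a,b)$. It suffices to show that $\abs{I} \leq k+1$, and we may assume that $I$ is non-empty.

Let $c$ be the third side of the face with sides $a$ and $b$. Fix a cell above this face, with sides $\tilde a, \tilde b, \tilde c$. For $i \in I$, let $\tilde e_i$ be the lift of $e$ whose route has $\tilde a, \tilde b$ in positions $i, i+1$, and let $p_i$ be the side on which it starts. The sides $p_i$ are distinct, since the unique route from $p_i$ reaches $\tilde a$ in exactly $i$ steps. By the definition of a fork, some edge $f_i \neq e$ has a signature beginning $s_0, \dotsc, s_i, c$. Let $\tilde f_i$ be its lift starting on $p_i$. The route of $\tilde f_i$ has $\tilde a, \tilde c$ in positions $i, i+1$.

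\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
    \draw (0,0) circle (2);
    \filldraw[fill=black!7,draw=black!55] (90:2) -- (210:2) -- (330:2) -- cycle;
    \draw[thick,blue,->] (260:2) .. controls (-0.3,-0.3) .. (175:2);
    \draw[thick,blue,->] (280:2) .. controls (0.1,0) .. (150:2);
    \draw[thick,blue,->] (300:2) .. controls (0.5,0.2) .. (125:2);
    \draw[very thick,red,dashed,->] (237:2) .. controls (-0.7,-0.4) .. (20:2);
    \node at (237:2.3) {$p_j$};
    \node at (300:2.3) {$p_i$};
    \node[blue] at (125:2.3) {$\tilde e_i$};
    \node[red] at (20:2.3) {$\tilde f_j$};
    \node at (270:2.35) {$A$};
    \node at (160:2.35) {$B$};
    \node at (48:2.35) {$C$};
    \node at (1.2,-1.2) {$\tilde a$};
    \node at (-0.5,1.55) {$\tilde b$};
    \node at (0.5,1.55) {$\tilde c$};
\end{tikzpicture}
\caption{One lift of $f_j$ (dashed) meets $\abs{I}-1$ lifts of $e$ (solid).}
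\label{fig:fork}
\end{figure}

Take a polygon containing the fixed cell and all these lifts (see Figure~\ref{fig:fork}). The corners of the cell divide the boundary of the polygon into arcs $A, B, C$, cut off by $\tilde a, \tilde b, \tilde c$ respectively. (If $\tilde b$ is a boundary side then $B = \tilde b$, and likewise for $C$.) By their routes, $\tilde e_i$ and $\tilde f_i$ start on $p_i \subseteq A$, while $\tilde e_i$ ends on $B$ and $\tilde f_i$ ends on $C$.

Choose $j \in I$ with $p_j$ nearest to $B$ along $A$. For every other $i \in I$, the start of $\tilde e_i$, the start of $\tilde f_j$, the end of $\tilde e_i$ and the end of $\tilde f_j$ occur in this cyclic order. Two curves in a disc whose ends alternate on the boundary must meet, so $\tilde e_i(t_i) = \tilde f_j(t_i')$ for some $t_i, t_i'$. This projects to a crossing of $e$ and $f_j$. Different indices $i$ give different pairs $(t_i, t_i')$, because two lifts of $e$ that agree at one time are equal. Hence $\abs{I} - 1 \leq k$.
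\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:x}]
In every signature, $s_0$ is a side of the hole at $x$ and $s_1$ is a side of the face at $s_0$. Fix one of the nine choices of $s_0, s_1$. The prefixes of signatures that extend $s_0, s_1$ form a rooted tree. Its leaves are the signatures themselves, since a signature stops exactly when it returns to a boundary side. Forks have two children, and all other non-leaves have one. By Lemma~\ref{lem:forks}, each path from the root contains at most $24n(k+1)$ forks, so there are at most $2^{24n(k+1)}$ leaves. As distinct edges have distinct signatures, the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Sharper Bound}\label{sec:sharp}

Lemma~\ref{lem:forks} compares the forks along a single edge. Comparing all pairs of forks gives Theorem~\ref{thm:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
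Fix one of the $9n$ choices of $x, s_0, s_1$, and suppose that the corresponding tree from the proof of Lemma~\ref{lem:x} has $m \geq 1$ leaves. We show that $\ln m \leq 9\sqrt{n(k+1)}$. For a fork $u$ of this tree, let $l_u$ and $r_u$ be the numbers of edges whose signatures begin with $u$ and then turn left and right, respectively. The \defn{type} of $u$ is its last diagonal together with the face being entered. There are $12n$ types.

Let $u \neq v$ be forks of the same type. Lift both so that they enter one cell through the same side $\tilde a$. The lifts start on different sides, as routes are unique. Consider the lifted edges whose routes extend these two lifted forks. As in Figure~\ref{fig:fork}, after possibly swapping $u$ and $v$, each one turning left at $u$ meets each one turning right at $v$. So $\{u,v\}$ accounts for at least $\min\{l_u r_v, l_v r_u\}$ crossings, including self-crossings when two of the lifts belong to the same edge.

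No crossing is counted twice. Indeed, a crossing determines the two lifted edges up to a common deck transformation, and cutting their routes at their last common side recovers $u$ and $v$. The $m$ edges have at most $k\binom{m+1}{2}$ crossings in total. Also $\sum_u l_u r_u = \binom m2$, since any two signatures part at exactly one fork. Summing over ordered pairs $(u,v)$ of the same type, with $u = v$ allowed, we obtain
\begin{equation}\label{eq:pairs}
    \sum_{(u,v)} \min\{l_u r_v, l_v r_u\} \leq 2k\binom{m+1}{2} + \binom m2 \leq 2(k+1)m^2.
\end{equation}

For a type $\tau$ and $z > 0$, let $F_\tau(z)$ be the sum of $l_u$ over the forks $u$ of type $\tau$ with $r_u/l_u \geq z$. Expanding the square shows that $\sum_\tau \int_0^\infty F_\tau^2$ is the left side of~\eqref{eq:pairs}. Let $w(z) = \ln(1 + 1/z)$. Then $\int_0^\infty w^2 = \int_0^\infty \frac{2y}{\exp(y) - 1} \, dy = \pi^2/3$, and
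\[
    l_u \int_0^{r_u/l_u} w = (l_u + r_u)\ln(l_u + r_u) - l_u \ln l_u - r_u \ln r_u.
\]
Summed over all forks, the right side telescopes to $m \ln m$. By the Cauchy--Schwarz inequality,
\[
    (m \ln m)^2 = \Bigl( \sum_\tau \int_0^\infty F_\tau w \Bigr)^2
    \leq 12n \cdot \frac{\pi^2}{3} \cdot \sum_\tau \int_0^\infty F_\tau^2
    \leq 8\pi^2 n (k+1) m^2.
\]
Since $8\pi^2 < 81$, we are done.
\end{proof}

\section{Open Problems}\label{sec:open}

Following~\cite{GISW}, write $h(n,k)$ for the largest number of edges in a non-homotopic $k$-crossing drawing on $n$ vertices. For $k \geq n \geq 3$, the examples of~\cite{PTT22} and the bound of~\cite{HP25} (or Theorem~\ref{thm:sharp}) give $h(n,k) = 2^{\Theta(\sqrt{nk})}$. When $k$ is much smaller than $n$, this upper bound is far from the lower bound $\binom{n}{k+1}$ of~\cite{GISW}. Is $h(n,k) = (n/k)^{O(k)}$ for $1 \leq k \leq n/2$?

\end{document}
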